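\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bLa}{{\boldsymbol\Lambda}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SO}{\mathbb S\Omega}
\newcommand{\DB}{\mathcal D^{\mathcal B}}

\begin{document}

\title{On the spectrum of the Gaudin model of type G$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

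\begin{abstract}
Lu and Mukhin proved that the joint eigenvalues of the Bethe algebra of type G$_2$ are in bijection with self-self-dual spaces of polynomials. We give a direct proof, which uses the Bethe ansatz but not Rybnikov's description of the spectrum by opers.

One differential identity shows that self-self-duality is the vanishing of a single coefficient of a differential operator. Seven numerical pairs of polynomials show that the kernel of the universal differential operator is rational. The Toda equations and a dimension count show that every self-self-dual space is a limit of spaces coming from Bethe vectors.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a Gaudin model can often be described by spaces of polynomials. In type A the joint eigenvalues of the Bethe algebra correspond to points in intersections of Schubert cells \cite{MTV2}, and in types B and C to the self-dual points \cite{LMV}. In type G$_2$, Lu and Mukhin \cite[Theorem 5.8]{LM} showed that they correspond to the self-self-dual spaces of Borisov and Mukhin \cite{BM}. We recall this result as Theorem \ref{main} and prove it in a simpler way.

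The proof in \cite{LM}, the only one known to us, passes through opers. It combines Rybnikov's theorem \cite{R}, which rests on the theory of Weyl modules at the critical level, with Miura opers \cite{F}, the spinors and populations of \cite{BM}, and computer-verified solutions of the two-point Bethe ansatz equations for an arbitrary highest weight. None of these is needed here. Apart from the definitions and textbook geometry, we quote one fact: a solution of the Bethe ansatz equations of dominant weight gives a nonzero eigenvector with a known eigenvalue, see Theorem \ref{bethe}. This fact is also used in \cite{LM}, and it makes no assertion about completeness.

The argument has three parts. First, the identity of Lemma \ref{identity} shows that a space is self-self-dual exactly when its differential operator $\pa^7+h_2\pa^5+\dots+h_7$ is skew-adjoint and $h_4=\frac14h_2^2+3h_2''$. The universal differential operator has these properties by definition.

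Second, we add an auxiliary point with a very large weight. The Bethe ansatz equations then split into one small system for each marked point, and seven numerical solutions of that system produce all eigenvectors. Hence the kernel of the universal differential operator is rational, see Proposition \ref{rational}.

Third, we find an eigenvector for a given space. The natural candidate comes from the osculating flag at infinity, but this flag may be degenerate. We let the point of osculation move. The Toda equations then show that a degeneration can persist only for a multiple cover, see Lemma \ref{toda}. A dimension count shows that multiple covers can be deformed away, see Lemma \ref{dense}.

Several of the ideas have predecessors. Factorizations of skew-adjoint operators go back to \cite{DS}, and G$_2$-structures on solution spaces are characterized by Wilczynski invariants in \cite{DZ}. Wronskians of isotropic subspaces are studied in \cite{BM}. Asymptotic constructions of Bethe vectors appear in \cite{RV,MV2}. Deducing rationality of the kernel from generic completeness is the strategy of \cite{MTV1} in type A, and a version of it is used in \cite{LM}. Curves in the flag variety, and Bethe vectors attached to nondegenerate flags, are discussed in \cite{F}. A related dimension count for almost complex spheres in $S^6$ is in \cite{Fe}. The Toda equations for Wronskians are classical. We have not found Lemma \ref{identity}, or the use of a moving flag in Lemma \ref{toda}, in the literature.

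Section \ref{sec:gaudin} recalls the model. Sections \ref{sec:ssd}, \ref{sec:kernel} and \ref{sec:flags} contain the three parts above, and Section \ref{sec:proof} puts them together. The seven solutions are listed in Appendix \ref{app}.

\section{Gaudin model}\label{sec:gaudin}

\subsection{The Lie algebra of type G$_2$}
Let $\g$ be of type G$_2$, with fundamental weights $\omega_1,\omega_2$ and simple roots $\alpha_1=2\omega_1-3\omega_2$, $\alpha_2=2\omega_2-\omega_1$. Put $\rho=\omega_1+\omega_2$. Let $V_\la$ be the irreducible module with dominant integral highest weight $\la=\la_1\omega_1+\la_2\omega_2$. It is self-dual, and it embeds in a tensor power of the $7$-dimensional module $V=V_{\omega_2}$.

Set $|\la|=2\la_1+\la_2$. Define integers $0=e_1(\la)<\dots<e_7(\la)$ by their successive differences
\[
\la_1+1,\quad \la_2+1,\quad \la_1+1,\quad \la_1+1,\quad \la_2+1,\quad \la_1+1 .
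\]
Then $e_j(\la)+e_{8-j}(\la)=2|\la|+6$.

For a sequence $\bLa=(\la^{(1)},\dots,\la^{(n)})$ of dominant integral weights and $\bz\in(\bP^1)^n$, put
\[
T_i=\prod_{z_s\ne\infty}(x-z_s)^{\la_i^{(s)}},\quad i=1,2,\qquad \tau=T_1^2T_2 .
\]

\subsection{Operators of type G$_2$}
Write $\pa=d/dx$ and let $*$ denote the formal adjoint. For $L=\pa^7+h_1\pa^6+\dots+h_7$, the condition $L^*=-L$ means that
\begin{equation}\label{skew}
h_1=0,\quad h_3=\tfrac52h_2',\quad h_5=\tfrac32h_4'-\tfrac52h_2''',\quad h_7=\tfrac12h_6'-\tfrac14h_4'''+\tfrac12h_2^{(5)} .
\end{equation}
We say that $L$ is \emph{of type G$_2$} if $L^*=-L$ and
\begin{equation}\label{theta}
\theta(L):=h_4-\tfrac14h_2^2-3h_2''=0 .
\end{equation}

Given nonzero meromorphic functions $\psi_1,\psi_2$, put $\eta_i=\psi_i'/\psi_i$ and
\begin{equation}\label{miura}
L_\psi=-M^*\pa M,\qquad M=(\pa+\eta_1)(\pa+\eta_1+\eta_2)(\pa+2\eta_1+\eta_2).
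\end{equation}
Thus $L_\psi$ is a product of seven first order factors. Integrating them in turn gives
\begin{equation}\label{kernel}
\Ker L_\psi=(\psi_1^2\psi_2)^{-1}I_\psi,\qquad
I_\psi=\operatorname{span}\Big(1,\ \int\psi_1,\ \int\psi_1\!\int\psi_2,\ \dots\Big).
\end{equation}
Here the seven iterated integrals are formed from the initial segments of the sequence
\begin{equation}\label{seq}
\psi_1,\ \psi_2,\ \psi_1,\ \psi_1,\ \psi_2,\ \psi_1 .
\end{equation}
If $\psi_1,\psi_2$ vanish at a point to orders $\la_1,\la_2\geqslant0$, then the elements of $I_\psi$ are holomorphic there, with orders $e_1(\la),\dots,e_7(\la)$.

\subsection{Universal differential operator}
Let $V_{\bLa,\bz}$ be the space $\bigotimes_sV_{\la^{(s)}}$ on which the current $g(x)$, $g\in\g$, acts by
\[
g(x)=\sum_{z_s\ne\infty}\frac{g^{(s)}}{x-z_s},
\]
where $g^{(s)}$ is $g$ acting in the $s$-th factor. We also write $V_{\bLa,\bz}=\bigotimes_sV_{\la^{(s)}}(z_s)$. The points $z_s$ may coincide unless we say otherwise.

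Let $S_2(x),S_6(x)$ be the series in $x^{-1}$ obtained from the Segal--Sugawara vectors of \cite{MRR}. The series $S_i$ is a noncommutative polynomial in the currents and their derivatives. It is homogeneous of degree $i$ if the $r$-th derivative of a current has degree $r+1$. The coefficients of $S_2,S_6$ generate the \emph{Bethe algebra} $\mc B$, which is commutative and commutes with $\g$.

The \emph{universal differential operator} of \cite[Section 3.2]{LM} is $\DB=\pa^7+\sum_{i=2}^7B_i(x)\pa^{7-i}$, where
\[
B_2=-\tfrac16S_2,\qquad
B_6=\tfrac1{162}\Big(S_6-\tfrac{11}{144}S_2^3-\tfrac78(S_2')^2-\tfrac52S_2S_2''-96S_2^{(4)}\Big).
\]
The formulas given there for $B_3,B_4,B_5,B_7$ are the result of solving \eqref{skew} and \eqref{theta} with $h_i=B_i$.

For an eigenvector $v$ of $\mc B$, let $\mc D_v$ be the scalar operator by which $\DB$ acts on $v$. By construction, $\mc D_v$ is of type G$_2$, and it determines the eigenvalue of $\mc B$ on $v$.

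\subsection{Bethe ansatz}
Suppose that the $z_s$ are finite and distinct. For polynomials $y_1,y_2$ of degrees $l_1,l_2$, considered up to constant factors, put
\begin{equation}\label{psi}
\psi_1=\frac{T_1y_2}{y_1^2},\qquad \psi_2=\frac{T_2y_1^3}{y_2^2},\qquad
\mu=\sum_s\la^{(s)}-l_1\alpha_1-l_2\alpha_2 .
\end{equation}
Then $\deg\psi_i=\mu_i$ and $\tau\Ker L_\psi=y_1I_\psi$. We call $(y_1,y_2)$ a \emph{Bethe pair of weight $\mu$} if $y_1y_2$ is squarefree and prime to $T_1T_2$, and $\psi_1,\psi_2$ have no residues. The last condition is the system of Bethe ansatz equations
\begin{equation}\label{bae}
\begin{aligned}
\frac{T_1'}{T_1}+\frac{y_2'}{y_2}-\frac{y_1''}{y_1'}&=0\quad\text{at the roots of }y_1,\\
\frac{T_2'}{T_2}+3\,\frac{y_1'}{y_1}-\frac{y_2''}{y_2'}&=0\quad\text{at the roots of }y_2 .
\end{aligned}
\end{equation}
At a root $t$ of $y_i$ we have $y_i''/y_i'=\sum2/(t-t')$, the sum being over the other roots $t'$ of $y_i$.

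\begin{thm}[\cite{FFR,MRR,RV,V}]\label{bethe}
For every Bethe pair of dominant weight $\mu$ there is a nonzero singular vector $v\in V_{\bLa,\bz}$ of weight $\mu$ which is an eigenvector of $\mc B$ with $\mc D_v=L_\psi$. \qed
\end{thm}

Here $v$ is the Bethe vector, which is singular by \cite{RV}. Its eigenvalue is computed in \cite{FFR} and, for G$_2$, in \cite[Sections 4, 5]{MRR}; the $B_i$ were chosen to match the coefficients of \eqref{miura}. For dominant $\mu$ the solutions of \eqref{bae} are isolated \cite[Lemma 2.1]{MV1}, and the Bethe vector of an isolated solution is nonzero \cite{V}.

\section{Self-self-dual spaces}\label{sec:ssd}

\subsection{Definitions and the main theorem}
Let $z_1,\dots,z_n\in\bP^1$ be distinct and put $d=7+\sum_s|\la^{(s)}|$. This is the relation written $|\bLa_A|=7(d-7)$ in \cite{LM}. We regard the space $\C_d[x]$ of polynomials of degree less than $d$ as the space of binary forms of degree $d-1$. Thus $g\in\C_d[x]$ has order $d-1-\deg g$ at $\infty$.

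Let $\Omega_{\bLa,\bz}$ be the set of $7$-dimensional subspaces $X\subset\C_d[x]$ whose elements have orders $e_1(\la^{(s)}),\dots,e_7(\la^{(s)})$ at $z_s$ for each $s$. This is the intersection of Schubert cells attached to the partitions $\bLa_A$ in \cite{LM}. Comparing degrees shows that the Wronskian $\Wr(X)$ is proportional to $\tau^7$, and that the orders at all other points are $0,\dots,6$.

Put $K=\tau^{-1}X$, and let $L_X$ be the monic operator of order $7$ with kernel $K$. The Wronskian of $K$ is constant. After division by $\tau$, the definitions of \cite{BM,LM} read as follows. The space $X$ is \emph{self-dual} if the Wronskians $\Wr(u_1,\dots,u_6)$, $u_i\in K$, form the space $K$. In this case
\[
\kappa\big(u,\Wr(u_1,\dots,u_6)\big)=\Wr(u,u_1,\dots,u_6)
\]
is a nondegenerate symmetric form on $K$. A self-dual space is \emph{self-self-dual} if for generic $f\in K$ there is a $3$-dimensional isotropic subspace $U\subset K$ such that $f\perp U$ and $\Wr(U)$ is proportional to $f^2$. Let $\SO_{\bLa,\bz}$ be the set of self-self-dual spaces in $\Omega_{\bLa,\bz}$.

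\begin{thm}[{\cite[Theorem 5.8]{LM}}]\label{main}
Let $\bLa$ be a sequence of dominant integral weights and let $z_1,\dots,z_n\in\bP^1$ be distinct. For every eigenvector $v\in(V_{\bLa,\bz})^\g$ of $\mc B$, the space $\Ker(\tau\mc D_v\tau^{-1})$ belongs to $\SO_{\bLa,\bz}$. This gives a bijection from the set of joint eigenvalues of $\mc B$ on $(V_{\bLa,\bz})^\g$ to $\SO_{\bLa,\bz}$.
\end{thm}

The proof is completed in Section \ref{sec:proof}. We shall twice use that the Wronski map $U\mapsto\C\Wr(U)$, on a Grassmannian of subspaces of $\C_d[x]$, is finite. Indeed, it is linear in the Pl\"ucker coordinates and is defined everywhere.

\subsection{Self-dual spaces}
Let $X\in\Omega_{\bLa,\bz}$ and $L=L_X$. For $v=\Wr(u_1,\dots,u_6)$ with $u_i\in K$, consider the operator $P_v:u\mapsto\Wr(u,u_1,\dots,u_6)$. It has order $6$ and leading coefficient $v$, and it sends $K$ to constants. Hence
\begin{equation}\label{P}
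\pa P_v=vL .
\end{equation}
Taking adjoints gives $L^*v=0$. These Wronskians $v$ form a $7$-dimensional space, so they form $\Ker L^*$. Therefore $X$ is self-dual if and only if $L^*=-L$.

In that case $\kappa(u,v)=P_vu$ is Lagrange's concomitant. Integration by parts in \eqref{P} gives
\begin{equation}\label{conc}
\kappa(u,v)=\sum_{a+b\leqslant6}c_{ab}(x)\,u^{(a)}v^{(b)},\qquad c_{6-b,b}=(-1)^b,
\end{equation}
where the $c_{ab}$ are regular wherever $L$ is.

\begin{lem}\label{factor}
Let $X$ be self-dual, let $U\subset K$ be isotropic of dimension $3$, and let $M$ be the monic operator with kernel $U$. Then $L=-M^*\pa M$ and $U^\perp=\Ker\pa M$.
\end{lem}

\begin{proof}
Write $L=AR$, where $R$ is monic with kernel $U^\perp$. If $A^*v=0$, then $vA=\pa C$ for some operator $C$. Thus $v\in\Ker L^*=K$ and $P_v=CR$, so $v\in U^{\perp\perp}=U$. Hence $A=-M^*$. Since $U\subset U^\perp$, we have $R=(\pa+h)M$ for some function $h$. The coefficient of $\pa^6$ in $L$ equals $h$, so $h=0$.
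\end{proof}

\subsection{A criterion for self-self-duality}

\begin{lem}\label{identity}
Let $M=\pa^3+p\pa^2+a\pa+b$ with $p=-2f'/f$. Then
\begin{equation}\label{key}
f\cdot\theta(-M^*\pa M)=4\,(Mf)' .
\end{equation}
\end{lem}

\begin{proof}
Put $r=p'-\frac12p^2$, so that $f'=-\frac12pf$ and $f''=-\frac12rf$. Expanding the product
$(\pa^3-\pa^2p+\pa a-b)\,\pa\,(\pa^3+p\pa^2+a\pa+b)$ gives
\[
h_2=2(a+r),\qquad h_4=4r''+6a''+a^2-2pa'+4b'-2pb .
\]
Therefore $\theta=-2r''-r^2-2ar-2pa'+4b'-2pb$. On the other hand, $Mf=mf$ with $m=b-\frac12r'-\frac14pr-\frac12pa$. So $4(Mf)'/f=4m'-2pm$, which is the same expression.
\end{proof}

In \eqref{miura} we may take $f=(\psi_1^2\psi_2)^{-1}$, and then $Mf=0$. Thus every $L_\psi$ is of type G$_2$.

\begin{prop}\label{crit}
A space $X\in\Omega_{\bLa,\bz}$ is self-self-dual if and only if $L_X$ is of type G$_2$. In this case the Wronskian of every $3$-dimensional isotropic subspace of $K$ is the square of an element of $K$.
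\end{prop}

\begin{proof}
Both conditions include self-duality, so assume it. Let $U$ be isotropic of dimension $3$, and let $f$ be a local square root of $\Wr(U)$. The monic operator $M$ with kernel $U$ has $p=-2f'/f$. By Lemmas \ref{factor} and \ref{identity},
\[
\theta(L_X)=0\iff (Mf)'=0\iff f\in U^\perp .
\]
So one pair $(f,U)$ as in the definition of self-self-duality forces $\theta(L_X)=0$.

Conversely, let $\theta(L_X)=0$. Then $f\in U^\perp\subset K$ for every $U$. The subspaces $U$ form a projective variety of dimension $6$. The Wronski map sends it finitely into $\{\C f^2\mid f\in K,\ f\neq0\}$, which is irreducible of dimension $6$. Hence this map is onto, and every nonzero $f\in K$ occurs.
\end{proof}

\section{The kernel of the universal differential operator}\label{sec:kernel}

\subsection{Completeness of Bethe ansatz for $V_{N\rho}\otimes V^{\otimes k}$}
By the \emph{local system} with constant $c>0$ we mean \eqref{bae} with $T_1=e^{cx}$ and $T_2=xe^{cx}$. Its unknowns are the roots of $y_1,y_2$, which must be distinct and nonzero. Appendix \ref{app} lists seven solutions with pairwise different degrees $(l_1,l_2)$, each with its own $c$.

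Every solution of a local system is isolated. Otherwise the solutions would contain an algebraic curve. Along some branch of it a nonempty set $J$ of roots would tend to infinity, while the others stay bounded. Add the equations at the roots in $J$, multiplying those for $y_1$ by $3$. The terms involving two roots from $J$ cancel, and the other nonconstant terms tend to zero. So a positive multiple of $c$ would vanish.

\begin{lem}\label{complete}
For each $k$ there are integers $N,D$ and a nonempty open set of $(z_0,\dots,z_k)\in\C^{k+1}$, in the classical topology, with the following property. The module
\[
W=V_{N\rho}(z_0)\otimes V(z_1)\otimes\dots\otimes V(z_k)
\]
has a basis of eigenvectors $v$ of $\mc B$ such that $\tau\Ker\mc D_v\subset\C_D[x]$.
\end{lem}

\begin{proof}
Here $T_1=(x-z_0)^N$ and $T_2=(x-z_0)^N\prod_{s\geqslant1}(x-z_s)$. For each $s\geqslant1$ choose one of the seven solutions, and let $c_s$ be its constant. Look for a Bethe pair whose roots form $k$ groups, those of the $s$-th group being
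\[
t=z_s+\varepsilon c_s(z_s-z_0)\,\xi,\qquad \varepsilon=1/N .
\]
Multiply the equations \eqref{bae} at these roots by $\varepsilon c_s(z_s-z_0)$. The term $N/(t-z_0)$ becomes $c_s/(1+\varepsilon c_s\xi)$, the term $1/(t-z_s)$ becomes $1/\xi$, and terms coming from other groups or other points become $O(\varepsilon)$. So the system extends holomorphically to $\varepsilon=0$, where it is the product of $k$ local systems.

An isolated zero of a holomorphic map $\C^l\to\C^l$ persists under small perturbations. Thus for large $N$, and for $\bz$ near a fixed tuple of distinct points, we obtain $7^k$ Bethe pairs. They have dominant weights. They are distinct, since the numbers of roots near the points $z_s$ record the choices made.

Let $v$ be the eigenvector given by Theorem \ref{bethe} for one of these pairs, of weight $\mu$. The functions in $\tau\Ker\mc D_v=y_1I_\psi$ are holomorphic at the points $z_s$, because $\psi_1,\psi_2$ are. They are holomorphic at all other finite points, because $\mc D_v$ has no poles there. Since $\deg\psi_i=\mu_i\geqslant0$, they are polynomials, of degrees $l_1+e_j(\mu)$. These degrees have a bound independent of $\bz$.

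In this space $y_1$ is the element of least degree, and $T_1y_2$ is the Wronskian of the two elements of least degree. So $\mc D_v$ determines the pair, and our $7^k$ singular vectors have distinct eigenvalues. The space of singular vectors in $V_{N\rho}\otimes V^{\otimes k}$ has dimension at most $\dim V^{\otimes k}=7^k$. Hence they form a basis of it. As $\mc B$ commutes with $\g$, the lemma follows.
\end{proof}

\subsection{Rationality}

\begin{prop}\label{rational}
For all $\bLa$ and $\bz$, every $V_{\bLa,\bz}$-valued solution of $\DB F=0$ is rational.
\end{prop}

\begin{proof}
Keep the notation of Lemma \ref{complete}. Represent each $z_s\in\bP^1$ by a nonzero polynomial $\ell_s$ of degree at most one, constant if $z_s=\infty$. Then $g(x)=\sum_sg^{(s)}\ell_s'/\ell_s$, and $\tau$ is proportional to $\sigma=\ell_0^{3N}\ell_1\cdots\ell_k$. Consider the linear map
\[
\C_D[x]\otimes W\to\C[x]\otimes W,\qquad F\mapsto\sigma\,(\ell_0\cdots\ell_k)^7\,\DB(F/\sigma).
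\]
Its matrix entries are polynomials in the coefficients of the $\ell_s$. By Lemma \ref{complete}, its kernel has dimension at least $7\dim W$ on a nonempty open set. This is a Zariski closed condition, so it holds for all $\ell_0,\dots,\ell_k$. The equation $\DB F=0$ has exactly $7\dim W$ independent local solutions, so all of them are rational.

Now take $z_0=\infty$. Then $W$ is a direct sum of copies of $V(z_1)\otimes\dots\otimes V(z_k)$, where the points are arbitrary and may coincide. Every $V_{\bLa,\bz}$ is a submodule of such a product.
\end{proof}

\subsection{Exponents}

\begin{prop}\label{forward}
Let the points $z_s$ be distinct and let $v\in(V_{\bLa,\bz})^\g$ be an eigenvector of $\mc B$. Then $X=\tau\Ker\mc D_v$ belongs to $\SO_{\bLa,\bz}$, and $L_X=\mc D_v$.
\end{prop}

\begin{proof}
On $V_\la(0)$ the series $B_i(x)$ acts as $x^{-i}$ times an operator commuting with $\g$, that is, a scalar. By Theorem \ref{bethe} for $y_1=y_2=1$, these are the coefficients of $L_\psi$ with $\psi_1=x^{\la_1}$, $\psi_2=x^{\la_2}$. By \eqref{kernel}, this operator kills the powers of $x$ with exponents $e_j(\la)-|\la|$.

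On $V_{\bLa,\bz}$, homogeneity shows that $B_i(x)$ has a pole of order at most $i$ at a finite point $z_s$. The coefficient of $(x-z_s)^{-i}$ is the above scalar for $\la=\la^{(s)}$. So the exponents of $\mc D_v$ at $z_s$ are $e_j(\la^{(s)})-|\la^{(s)}|$.

Let $\mu$ be the weight placed at $\infty$, with $\mu=0$ if there is none. As $x\to\infty$ we have $B_i(x)=O(x^{-i})$, and the coefficient of $x^{-i}$ is given by the diagonal action of $\g$ on the factors at finite points. For this action the invariant vector $v$ lies in the isotypic component of $V_\mu$. So the same scalars occur, with $\la=\mu$.

The kernel of $\mc D_v$ is rational by Proposition \ref{rational}. Thus $X$ consists of polynomials, with orders $e_j(\la^{(s)})$ at the finite points $z_s$ and with degrees
\[
\deg\tau+e_j(\mu)-|\mu|=d-1-e_{8-j}(\mu).
\]
Hence $X\in\Omega_{\bLa,\bz}$. Since $L_X=\mc D_v$ is of type G$_2$, Proposition \ref{crit} applies.
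\end{proof}

\section{Bethe pairs from self-self-dual spaces}\label{sec:flags}

In this section we view $T_i$ as the binary form of degree $n_i=\sum_s\la_i^{(s)}$ with divisor $\sum_s\la_i^{(s)}z_s$. Let $\mc S$ be the union of all $\SO_{\bLa,\bz}$ with given $n_1,n_2$. It lies in the Grassmannian of $\C_d[x]$, where $d=2n_1+n_2+7$. Wronskians of binary forms commute with the action of $SL_2(\C)$, so this group acts on $\mc S$.

\subsection{Osculating pairs}
Let $X\in\mc S$, and let $w\in\bP^1$ be a point where $T_1T_2\ne0$. Choose a basis $g_1,\dots,g_7$ of $X$ such that $g_j$ has order $7-j$ at $w$. The binary forms
\[
y_1=g_1,\qquad y_2=\Wr(g_1,g_2)/T_1
\]
are the \emph{osculating pair} of $X$ at $w$. They have orders $6$ and $10$ at $w$. Define $\psi_1,\psi_2$ by \eqref{psi}. They are homogeneous of degree $-2$, so $\psi_i\,dx$ are rational $1$-forms on $\bP^1$. Both forms have a double pole at $w$. All of this is $SL_2(\C)$-equivariant.

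\begin{lem}\label{osc}
We have $X=y_1I_\psi$, that is, $L_X=L_\psi$.
\end{lem}

\begin{proof}
The first formulation is equivariant, so we may assume that $w$ is finite. Put $u_j=g_j/\tau$ and $W_j=\Wr(u_1,\dots,u_j)$. The span $U$ of $u_1,u_2,u_3$ is isotropic, as one sees by evaluating \eqref{conc} at $w$. By Proposition \ref{crit}, $W_3=f^2$ with $f\in K$. Since $W_3$ has order $12$ at $w$, the function $f$ is proportional to $u_1$.

Thus, up to constant factors,
\[
W_1=(\psi_1^2\psi_2)^{-1},\qquad W_2/W_1=(\psi_1\psi_2)^{-1},\qquad W_3/W_2=\psi_1^{-1}.
\]
The monic operator with kernel $U$ is the product of the factors $\pa-\ln'(W_j/W_{j-1})$ for $j=3,2,1$, where $W_0=1$. So it is the operator $M$ of \eqref{miura}, and Lemma \ref{factor} gives the claim.
\end{proof}

\begin{lem}\label{toda}
Suppose that $T_1,T_2$ have no common zero in $\bP^1$. Then for all but finitely many $w$ the following holds. The forms $\psi_i\,dx$ have no residues, and the zeros of $y_1y_2$ other than $w$ are simple and are not zeros of $T_1T_2$.
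\end{lem}

\begin{proof}
Let $(u_i)$ and $(u_i^*)$ be bases of $K$ dual with respect to $\kappa$. Put
\[
u(x,w)=\sum_iu_i(x)u_i^*(w),\qquad \Delta_j=\det\big(\pa_x^a\pa_w^bu\big)_{0\leqslant a,b<j}.
\]
Then $\kappa(f,u(\cdot,w))=f(w)$ for all $f\in K$. By \eqref{conc}, $u(\cdot,w)$ is the element of $K$ of the form $(x-w)^6/6!+\cdots$. Hence $\pa_w^bu\in K$ has order $6-b$ at $x=w$. So $\Delta_j$ equals $W_j$ up to a factor depending only on $w$, and in particular $\Delta_3=C(w)\Delta_1^2$. Jacobi's determinant identity now gives the Toda equations
\begin{equation}\label{todaeq}
\pa_x\pa_w\ln\Delta_1=\frac{\Delta_2}{\Delta_1^2},\qquad
\pa_x\pa_w\ln\Delta_2=\frac{\Delta_1\Delta_3}{\Delta_2^2}=C(w)\,\frac{\Delta_1^3}{\Delta_2^2}.
\end{equation}
As functions of $x$, the right hand sides are proportional to $\psi_1$ and $\psi_2$. So these are derivatives of rational functions, and they have no residues.

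Fix $x_0\in\bP^1$ and choose the $u_i$ with increasing orders at $x_0$. In the Cauchy--Binet expansion of $\Delta_j$, the term $\Wr(u_1,\dots,u_j)(x)\Wr(u_1^*,\dots,u_j^*)(w)$ has strictly the least order at $x=x_0$. Hence $y_1y_2$ does not vanish at $x_0$ for generic $w$. This applies to $\infty$ and to the zeros of $T_1T_2$. It also shows that, for generic $w$, the zeros of $y_1y_2$ lie on irreducible curves $\Gamma$ in the $(x,w)$-plane which are not parallel to the axes.

Let $m_j\geqslant0$ be the order of $\Delta_j$ along such a curve $\Gamma$. If $m_j>0$, then $\pa_x\pa_w\ln\Delta_j$ has a pole of order exactly $2$ along $\Gamma$. So \eqref{todaeq} gives
\[
m_1>0\ \Rightarrow\ 2m_1-m_2=2,\qquad m_2>0\ \Rightarrow\ 2m_2-3m_1=2 .
\]
Therefore $(m_1,m_2)$ is $(1,0)$, $(0,1)$ or $(6,10)$. It remains to exclude $(6,10)$ when $\Gamma$ is not the diagonal.

In that case $u(\cdot,w)$ has order $6$ at $x$ for generic $(x,w)\in\Gamma$, so it is proportional to $u(\cdot,x)$. Thus evaluation at $w$ and evaluation at $x$ are proportional functionals on $X$. The map $\bP^1\to\bP(X^*)$ is then not birational onto its image. By L\"uroth's theorem it factors through a rational function of degree at least $2$. At a critical point of that function, all orders of elements of $X$ are divisible by the ramification index. So $\la_1+1\geqslant2$ and $\la_2+1\geqslant2$ at this point, and it is a common zero of $T_1,T_2$.
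\end{proof}

\begin{prop}\label{generic}
Let $X\in\SO_{\bLa,\bz}$, and suppose that $T_1,T_2$ have no common zero in $\bP^1$. Then for generic $\gamma\in SL_2(\C)$ there is an eigenvector $v\in(V_{\bLa,\gamma\bz})^\g$ with $\mc D_v=L_{\gamma X}$.
\end{prop}

\begin{proof}
For generic $\gamma$ the points $\gamma z_s$ are finite, and Lemma \ref{toda} applies to $w=\gamma^{-1}(\infty)$. So the osculating pair of $\gamma X$ at $\infty$ is a Bethe pair. Its weight is $0$, because the forms $\psi_i\,dx$ have double poles at $\infty$. A singular vector of weight $0$ is invariant, so Theorem \ref{bethe} and Lemma \ref{osc} give $v$.
\end{proof}

\begin{rem}
The hypothesis of Lemma \ref{toda} cannot be dropped. The span of $1,x^2,\dots,x^{12}$ has weight $\rho$ at $0$ and at $\infty$, and $y_1=(x^2-w^2)^6$.
\end{rem}

\subsection{Horizontal curves}
We now show that the hypothesis holds on a dense subset of $\mc S$. Let $\mathscr G\subset GL(V)$ be the group of type G$_2$, and let $\mathsf v_1,\dots,\mathsf v_7$ be a weight basis of $V$ with decreasing weights. Let $\mathscr B$ and $\mathscr N$ be the upper triangular and the lower unitriangular subgroups of $\mathscr G$. Let $F_1,F_2$ be the lowering operators for the short and the long simple root, in this order. We scale the basis so that $\psi_1F_1+\psi_2F_2$ sends $\mathsf v_j$ to $\mathsf v_{j+1}$ times the $j$-th term of \eqref{seq}.

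The tangent bundle $\mc T$ of the $6$-dimensional flag variety $\mathscr G/\mathscr B$ has invariant line subbundles $\mc L_1,\mc L_2$ spanned at the base point by $F_1,F_2$. Call a morphism $\phi:\bP^1\to\mathscr G/\mathscr B$ \emph{horizontal} if $d\phi$ takes values in $\mc L_1\oplus\mc L_2$ and neither of its two components is identically zero. These components are sections $T_i$ of $\Omega^1_{\bP^1}\otimes\phi^*\mc L_i$. Let $\mc H$ be the variety of horizontal morphisms for which $T_i$ has degree $n_i$, that is, $\deg\phi^*\mc L_i=n_i+2$.

The composition of $\phi$ with the map $g\mathscr B\mapsto\C g\mathsf v_1\in\bP(V)$ is given by seven binary forms without a common zero. Let $X(\phi)$ be their span.

\begin{lem}\label{curves}
The map $\phi\mapsto X(\phi)$ identifies the set of $\mathscr G$-orbits in $\mc H$ with $\mc S$. It preserves $T_1,T_2$ up to constant factors.
\end{lem}

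\begin{proof}
Where $\phi$ lies in the big cell, write $\phi=g(x)\mathscr B$ with $g(x)\in\mathscr N$. Horizontality means that
\begin{equation}\label{frame}
g'=g\,(\psi_1F_1+\psi_2F_2),
\end{equation}
where $\psi_i$ is $T_i$ in a local trivialization. By \eqref{frame}, the coordinates of $g\mathsf v_1$ are the iterated integrals \eqref{kernel}. Moreover, $\phi(x)$ is the osculating flag of the curve $\C g\mathsf v_1$ wherever $T_1T_2\ne0$.

After a translation by $\mathscr G$, this description applies near any given point of $\bP^1$. So $X(\phi)\in\Omega_{\bLa,\bz}$, where $\bLa,\bz$ record the zeros of $T_1,T_2$. The kernels of $L_{X(\phi)}$ and $L_\psi$ differ by multiplication by a function, and both have constant Wronskian. Hence these operators coincide, and $X(\phi)\in\mc S$ by Proposition \ref{crit}.

Conversely, let $X\in\mc S$, and take $\psi_1,\psi_2$ from the osculating pair at some point $w$. Solve \eqref{frame} locally in $\mathscr N$. By Lemma \ref{osc}, the coordinates of $g\mathsf v_1$ span $X/y_1$, so they are rational. By \eqref{frame}, so are those of $g\mathsf v_2,\dots,g\mathsf v_7$. Thus $g(x)\mathscr B$ extends to a horizontal morphism $\phi$ with $X(\phi)=X$.

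Finally, let $\phi$ be any horizontal morphism with $X(\phi)=X$. Translate it so that $\phi(w)$ is the flag $\langle\mathsf v_7\rangle\subset\langle\mathsf v_7,\mathsf v_6\rangle\subset\cdots$. Then its $j$-th coordinate $g_j\in X$ has order $7-j$ at $w$. Wherever the Wronskians $\Wr(g_1,\dots,g_j)$ do not vanish, $\phi$ lies in the big cell. There \eqref{frame} holds with
\[
\psi_1=\Wr(g_1,g_2)/g_1^2,\qquad \psi_2=g_1\Wr(g_1,g_2,g_3)/\Wr(g_1,g_2)^2 .
\]
Up to constants, these functions depend only on $X$ and $w$. The constants can be adjusted by the maximal torus, and then \eqref{frame} determines $g$ up to a left translation. So $X$ determines the orbit of $\phi$.
\end{proof}

\begin{lem}\label{dense}
Every $X\in\mc S$ is a limit of spaces in $\mc S$ for which the binary form $T_1T_2$ is squarefree.
\end{lem}

\begin{proof}
At a point $\phi\in\mc H$, every component of the scheme of all morphisms $\bP^1\to\mathscr G/\mathscr B$ has dimension at least $\deg\phi^*\mc T+6$, see \cite[Theorem II.1.2]{K}.

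The bundle $\mc Q=\mc T/(\mc L_1\oplus\mc L_2)$ is filtered by four line bundles $\mc L_1^a\otimes\mc L_2^b$ with $a,b\geqslant1$, one for each nonsimple positive root. They have positive degrees on $\phi$. So $\Omega^1_{\bP^1}\otimes\phi^*\mc Q$ has no first cohomology, and its space of sections has dimension $\deg\phi^*\mc Q-4$. These spaces form a vector bundle near $\phi$, and $\mc H$ is locally the zero set of the section $d\phi\bmod(\mc L_1\oplus\mc L_2)$. Therefore every component of $\mc H$ has dimension at least
\[
(\deg\phi^*\mc T+6)-(\deg\phi^*\mc Q-4)=n_1+n_2+14 .
\]

Consider the map $\mc H\to\bP^{n_1}\times\bP^{n_2}$ sending $\phi$ to $(T_1,T_2)$. These forms determine $\Wr(X(\phi))$. By Lemma \ref{curves} and the finiteness of the Wronski map, each fiber is a finite union of $\mathscr G$-orbits, so it has dimension at most $14$. Hence every component of $\mc H$ dominates $\bP^{n_1}\times\bP^{n_2}$, and the curves with squarefree $T_1T_2$ are dense in $\mc H$. Since $X(\phi)$ depends continuously on $\phi$, the lemma follows.
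\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The first statement is Proposition \ref{forward}. The resulting map is injective, because the space determines $\mc D_v$, and $\mc D_v$ determines the eigenvalue.

To prove surjectivity, let $X\in\SO_{\bLa,\bz}$. Let $\bs\Xi$ consist of $n_1$ copies of $\omega_1$ and $n_2$ copies of $\omega_2$. By Lemma \ref{dense} and Proposition \ref{generic}, there are spaces $X_m\to X$, tuples $\bs\zeta_m$, and eigenvectors $v_m\in(V_{\bs\Xi,\bs\zeta_m})^\g$ with $\mc D_{v_m}=L_{X_m}$.

The vectors $v_m$ lie in one finite-dimensional space. After rescaling them and passing to a subsequence, we have $v_m\to v\ne0$ and $\bs\zeta_m\to\bs\zeta\in(\bP^1)^{n_1+n_2}$. For $x$ outside a finite set, the operators $B_i(x)$ and the coefficients of $L_{X_m}$ converge. So $v\in(V_{\bs\Xi,\bs\zeta})^\g$ is an eigenvector with $\mc D_v=L_X$.

Some of the points in $\bs\zeta$ may coincide. Decompose the product of the factors at each point into irreducible $\g$-modules. This splits $(V_{\bs\Xi,\bs\zeta})^\g$ into a direct sum of $\mc B$-modules $(V_{\bLa',\bz'})^\g$, where $\bz'$ has distinct coordinates. A nonzero component $v'$ of $v$ is again an eigenvector with $\mc D_{v'}=L_X$.

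By Proposition \ref{forward}, the exponents of $L_X$ at each point of $\bP^1$ are those prescribed by $(\bLa',\bz')$. They are also those prescribed by $(\bLa,\bz)$, and the exponents at a point determine the weight there. So the two sets of data agree up to order and trivial factors. Thus $v'$ is an eigenvector in $(V_{\bLa,\bz})^\g$ with $\Ker(\tau\mc D_{v'}\tau^{-1})=X$. \qed

\appendix
\section{The seven local solutions}\label{app}

Consider the identity
\begin{equation}\label{bil}
x(3y_1''y_2-3y_1'y_2'+y_1y_2'')-y_1y_2'=c\,\big(x(3y_1'y_2+y_1y_2')-(3l_1+l_2)y_1y_2\big).
\end{equation}
If $xy_1y_2$ is squarefree, then evaluating \eqref{bil} at the roots of $y_1$ and of $y_2$ gives the local system with constant $c$. The following pairs satisfy \eqref{bil}.
\[
\begin{array}{c|c|l|l}
(l_1,l_2)&1/c&y_1&y_2\\ \hline
(0,0)&1&1&1\\
(0,1)&1&1&x+1\\
(1,1)&4&x+5&x+1\\
(1,2)&10&x+9&x^2+33x+66\\
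(1,3)&10&x+7&x^3+39x^2+519x+865\\
(2,3)&60&x^2+142x+3250&x^3+114x^2+3954x+26360\\
(2,4)&60&x^2+109x+2158&x^4+273x^3+20802x^2+568124x+3408744
\end{array}
\]
They arise as limits of the two-point solutions in \cite[Appendix A]{LM}, but they can be checked by hand. On monomials $y_1=x^i$, $y_2=x^j$, the two sides of \eqref{bil} are
\[
\big(3i(i-1)-3ij+j(j-2)\big)x^{i+j-1}\qquad\text{and}\qquad c\,(3i+j-3l_1-l_2)\,x^{i+j}.
\]
Extending bilinearly, one finds that in the seven cases both sides are equal to minus
\begin{gather*}
0,\qquad 1,\qquad 4x+5,\qquad 6x^2+132x+297,\qquad 6x^3+213x^2+2076x+3633,\\
9x^4+1536x^3+91332x^2+2087712x+12850500,\\
10x^5+2893x^4+286090x^3+12405230x^2+227249600x+1226011592,
\end{gather*}
respectively.

It remains to see that $xy_1y_2$ is squarefree. The constant terms are nonzero, and each $y_1$ has simple roots. In the last five rows, the remainders of $y_2$ modulo $y_1$ are
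\[
-4,\qquad -150,\qquad -1200,\qquad 360(13x+326),\qquad 900(145x+1946).
\]
The two linear remainders have rational roots which are not integers, and $y_1$ is monic with integer coefficients. So $y_1$ and $y_2$ are coprime. Finally, at a multiple root of $y_2$ the term $xy_1y_2''$ would vanish to lower order than all the other terms of \eqref{bil}, which is impossible.

\begin{thebibliography}{MTV2}

\bibitem[BM]{BM} L. Borisov, E. Mukhin, \emph{Self-self-dual spaces of polynomials}, arXiv:math/0308128.

\bibitem[DZ]{DZ} B. Doubrov, I. Zelenko, \emph{Geometry of curves in parabolic homogeneous spaces}, arXiv:1110.0226.

\bibitem[DS]{DS} V. Drinfeld, V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[FFR]{FFR} B. Feigin, E. Frenkel, N. Reshetikhin, \emph{Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. \textbf{166} (1994), 27--62.

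\bibitem[Fe]{Fe} L. Fern\'andez, \emph{The space of almost complex 2-spheres in the 6-sphere}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem[F]{F} E. Frenkel, \emph{Gaudin model and opers}, arXiv:math/0407524.

\bibitem[K]{K} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LM]{LM} K. Lu, E. Mukhin, \emph{On the Gaudin model of type G$_2$}, arXiv:1711.02511.

\bibitem[LMV]{LMV} K. Lu, E. Mukhin, A. Varchenko, \emph{Self-dual Grassmannian, Wronski map, and representations of $\mathfrak{gl}_N$, $\mathfrak{sp}_{2r}$, $\mathfrak{so}_{2r+1}$}, arXiv:1705.02048.

\bibitem[MRR]{MRR} A. Molev, E. Ragoucy, N. Rozhkovskaya, \emph{Segal--Sugawara vectors for the Lie algebra of type $G_2$}, J. Algebra \textbf{455} (2016); arXiv:1601.07638.

\bibitem[MTV1]{MTV1} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Generating operator of XXX or Gaudin transfer matrices has quasi-exponential kernel}, arXiv:math/0703893.

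\bibitem[MTV2]{MTV2} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[MV1]{MV1} E. Mukhin, A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.

\bibitem[MV2]{MV2} E. Mukhin, A. Varchenko, \emph{Norm of a Bethe vector and the Hessian of the master function}, arXiv:math/0402349.

\bibitem[RV]{RV} N. Reshetikhin, A. Varchenko, \emph{Quasiclassical asymptotics of solutions to the KZ equations}, in: Geometry, topology, and physics, International Press, 1995, 293--322.

\bibitem[R]{R} L. Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, arXiv:1608.04625.

\bibitem[V]{V} A. Varchenko, \emph{Quantum integrable model of an arrangement of hyperplanes}, SIGMA \textbf{7} (2011), 032.

\end{thebibliography}

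\end{document}
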